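\documentclass[11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PIC}{\ensuremath{\mathrm{P}I\mathrm{C}}}
\newcommand{\alg}[1]{#1^{\mathrm{a}}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Gal}{\mathrm{Gal}}
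\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\bdn}{\mathrm{bdn}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\sh}{\mathrm{sh}}

\title{A short proof of the burden formula for pseudo $I$-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Montenegro and Rideau-Kikuchi proved that, in a perfect bounded pseudo
$I$-closed field, the burden of a definable set of dimension $d$ is the sum of
the burdens of affine $d$-space in the local theories. We give a short,
self-contained proof of this theorem in its full generality. Their amalgamation
and density theorems are replaced by a first moment argument in the absolute
Galois group of a rational function field.
\end{abstract}

\maketitle

\section{Introduction}

Pseudo algebraically closed fields entered model theory with Ax's work on finite
fields \cite{Ax}. Those that are perfect and \emph{bounded}, meaning that they
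have finitely many extensions of each degree, became basic examples of simple
structures \cite{Hru}. An order or a non-trivial valuation destroys simplicity,
but the burden often stays finite. Montenegro \cite{Mon} proved this for bounded
pseudo real closed and pseudo $p$-adically closed fields, and Johnson \cite{Joh}
for existentially closed fields with several orders and valuations.

Montenegro and Rideau-Kikuchi \cite{MRK} then found a general statement. Given
finitely many theories $(T_i)_{i\in I}$ of topological fields, they consider the
\emph{pseudo $I$-closed} fields, which satisfy a local-global principle with
respect to the $T_i$. Their classification theorem \cite[Theorem~7.9]{MRK} says
that if such a field is perfect and bounded, and $X$ is a definable set of
dimension $d$, then
\[\bdn(X)=\sum_{i\in I}\bdn_i(\Aa^d),\]
where $\bdn_i$ is the burden computed in $T_i$. In particular, the field is
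$\mathrm{NTP}_2$ (or strong, or of finite burden) when all the $T_i$ are. A
separate approximation theorem \cite[Theorem~5.11]{MRK}, which does not concern
us here, supplies many examples.

The only proof of this formula that we know is the original one. After
describing types, it establishes a density theorem for definable sets and a
$3$-amalgamation theorem, the latter resting on field theoretic lemmas of
Chatzidakis \cite{Cha}. It then amalgamates repeatedly along an indiscernible
sequence prepared with the Erd\H{o}s--Rado theorem.

We give a proof (Theorem~\ref{main}) that needs only the first of these steps.
A definable set contains the image of a generically finite cover of affine
space, cut out by one condition from each $T_i$. Suppose that $N$ such covers
have bounded degree and that, in each $T_i$, their images have an open set in
common. Lift finitely many Galois automorphisms at random to the algebraic
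closure of the function field, and embed that field at random for each $i$. Each
cover is compatible with these choices with probability at least some $\delta>0$
independent of $N$, and the local-global principle applies to all the compatible
covers at once. So $\delta N$ of the images meet (Proposition~\ref{key}). Every
row of an inp-pattern must therefore owe its inconsistency to a single $T_i$,
which gives the upper bound. For the lower bound, we move a local pattern into
the field by perturbing its parameters.

The closest precedent is Johnson's proof in \cite{Joh}, which bounds the burden
using Keisler measures obtained by extending orders and valuations at random.
Random lifts of Galois automorphisms are used by Chatzidakis and Ramsey
\cite{CR} to build Keisler measures on perfect bounded pseudo algebraically
closed fields. We combine these two ideas. Both papers iterate the random choice
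in a Markov chain, but we do not need a Keisler measure and one round is enough.
From \cite{MRK} we keep the description of types, the induction on dimension,
and the idea of making parameters algebraically independent in order to realize
them in the field. All of these are proved below, and no result of \cite{MRK} is
assumed.

Section~\ref{prelim} lists the standard facts that we use. In
Section~\ref{class} we define pseudo $I$-closed fields and axiomatize them by
means of covers. Section~\ref{bounded} describes definable sets in the bounded
case and contains the first moment argument. The burden is computed in
Section~\ref{burden}.

\section{Preliminaries}\label{prelim}

\subsection{Model theory}

Let $M$ be a sufficiently saturated and homogeneous structure.

\begin{definition}
An \emph{inp-pattern} (or just \emph{pattern}) of depth $\kappa$ in a definable
set $X$ is an array $(\phi_l(M,a_{lj}))_{l<\kappa,j<\omega}$ of subsets of $X$
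such that:
\begin{itemize}
\item each row $(\phi_l(x,a_{lj}))_{j<\omega}$ is $k_l$-inconsistent for some
integer $k_l$;
\item each path $(\phi_l(x,a_{lp(l)}))_{l<\kappa}$, where $p:\kappa\to\omega$,
is consistent.
\end{itemize}
We then say that $X$ \emph{carries} this pattern. The \emph{burden} $\bdn(X)$ is
the supremum of the depths of the patterns that $X$ carries.
\end{definition}

By compactness, it suffices to check the second condition on \emph{finite
paths}, that is, when $p$ is defined on a finite subset of $\kappa$. We allow
the tuples $a_{lj}$ to be infinite. The rows are \emph{mutually indiscernible}
over $A$ if each of them is indiscernible over $A$ and the other rows. The
following fact is a consequence of Ramsey's theorem and compactness; see
\cite{Che}.

\begin{fact}\label{extract}
Given a pattern and a small set $A$, there is a pattern with the same formulas
whose rows are mutually indiscernible over $A$, and such that any formula over
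$A$ true of all the $a_{lj}$ in the old row $l$ is true of those in the new row
$l$.
\end{fact}

\begin{remark}\label{basic}
\begin{enumerate}
\item If the rows of an array are mutually indiscernible over $A$, all paths
have the same type over $A$. So every path is consistent with a given
$A$-definable set as soon as the first column is.
\item Patterns pull back along definable surjections. They also push forward
along definable maps whose fibers have size at most some integer $r$, since the
image of a $k$-inconsistent row is then $rk$-inconsistent.
\end{enumerate}
\end{remark}

\subsection{Fields}

We write $\alg F$ for the algebraic closure of a field $F$. A tuple is
\emph{generic} over $F$ if its coordinates are algebraically independent over
$F$. The \emph{locus} of a tuple over $F$ is the smallest Zariski closed set
over $F$ containing it. An extension $L$ of $F$ is \emph{regular} if it is
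linearly disjoint from $\alg F$ over $F$, and a variety over $F$ is
geometrically integral exactly when its function field is regular over $F$. We
use the following classical facts; see \cite[Chapter~2]{FJ} for the first two
and \cite[\S9]{EGA} for the third.

\begin{fact}\label{fields}
\begin{enumerate}
\item If $F$ is perfect, $L/F$ is regular if and only if $L\cap\alg F=F$.
\item Let $L/F$ be regular and $E/F$ be any extension. Then $L\otimes_FE$ is a
domain whose fraction field is regular over $E$. If $L$ and $E$ are
algebraically independent over $F$ in some common field, they are linearly
disjoint over $F$.
\item For a system of polynomials in $(x,z)$ of given size and degree, the
following is a quantifier free condition on the coefficients: the zero set is
geometrically irreducible, has dimension $|x|$, and projects dominantly to the
$x$-space.
\item (Noether normalization.) A Zariski closed set of dimension at most $d$
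over an infinite field $F$ admits an $F$-linear map to $\Aa^d$ whose fibers have
bounded finite size.
\end{enumerate}
\end{fact}

\section{The class of pseudo \texorpdfstring{$I$}{I}-closed fields}\label{class}

Let $I$ be a non-empty finite set. For $i\in I$, let $T_i$ be a theory of fields
that eliminates quantifiers in a relational expansion $\cL_i$ of the ring
language. The $\cL_i$ have only the ring language in common. Put
$\cL_I=\bigcup_i\cL_i$ and $T_I=\bigcup_iT_{i,\forall}$. We always replace
$\cL_i$-formulas by quantifier free equivalents, so that they can be evaluated
in models of $T_I$.

\begin{hypothesis}
For every $i\in I$, we assume:
\begin{itemize}
\item[\textbf{(H$_i$)}] Every $M\models T_i$ has a non-discrete Hausdorff field
topology with a uniformly definable basis, such that every non-empty definable
subset of $M^n$ has non-empty interior in the $M$-points of its Zariski closure.
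\end{itemize}
\end{hypothesis}

\begin{definition}
A field $K\models T_I$ is \emph{pseudo $I$-closed} (\PIC) if it is existentially
closed, in the language $\cL_I$, in every regular extension that is a model of
$T_I$.
\end{definition}

\begin{remark}
This is the setting of \cite[Section~7]{MRK}, where the condition that an
extension be ``totally $T$'' is automatic. There, the topologies are also
required to be Henselian $V$-topologies, which we will not need. The language
there also has constants for the finite extensions of $K$, which affect neither
burden nor definability with parameters.
\end{remark}

\begin{notation}
For the rest of the text, $K$ is a perfect bounded \PIC{} field, and
$\KK\succcurlyeq K$ is sufficiently saturated and homogeneous. \emph{Small}
refers to the saturation of $\KK$; the field $K$, the language and the depths of
the patterns under consideration are small. For each $i$, we fix an
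$\cL_i$-extension $M_i\models T_i$ of $\KK$ that is $|\KK|^+$-saturated and
strongly $|\KK|^+$-homogeneous. We write $\acl_i$, $\dcl_i$, $\tp_i$ and
$\bdn_i$ for the notions computed in $M_i$.

An $\cL_I(K)$-definable set $X$ is identified with its set of $\KK$-points. Its
\emph{dimension} is the largest transcendence degree over $K$ of a point of $X$.
By compactness, $X$ lies in a Zariski closed set over $K$ of that dimension.
\end{notation}

\begin{remark}\label{topology}
\begin{enumerate}
\item Non-empty open subsets of $M_i^n$ contain products of infinite sets, so
they are Zariski dense. By saturation, they contain points that are generic over
any given subfield of size at most $|\KK|$.
\item By \textbf{(H$_i$)}, the sets $Y-Y$, for $Y\subseteq M_i$ infinite and
definable, form a basis of neighborhoods of $0$. So automorphisms of $M_i$ are
homeomorphisms, and the interior of a definable set is uniformly definable over
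the same parameters.
\end{enumerate}
\end{remark}

Let $k$ be $K$ or $\KK$, and let $L$ be a field extension of $k$. Given field
embeddings $\iota_i:L\to M_i$ over $k$, pulling back the $\cL_i$-structures
makes $L$ a model of $T_I$ extending $k$. By quantifier elimination and
saturation, every finitely generated extension that is a model of $T_I$ arises
in this way. Moreover, a quantifier free $\cL_I$-formula is a disjunction of
formulas $\bigwedge_i\theta_i$, with $\theta_i$ in $\cL_i$. Hence $k$ is \PIC{}
if and only if the following holds.
\begin{itemize}
\item[$(*)$] Let $L/k$ be regular, $\iota_i:L\to M_i$ be field embeddings over
$k$, and $b$ be a finite tuple in $L$. If $D_i$ is an $\cL_i(k)$-definable set
containing $\iota_i(b)$ for each $i$, then $\bigcap_iD_i$ has a point in $k$.
\end{itemize}

\begin{lemma}\label{finsat}
If a tuple $b$ of $M_i$ is generic over $K$, then $\tp_i(b/K)$ is finitely
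satisfiable in $K$.
\end{lemma}

\begin{proof}
We may assume that $b$ is finite. Apply $(*)$ to the regular extension $K(b)$,
taking for $\iota_i$ the inclusion. For $i'\neq i$, take any embedding
$\iota_{i'}$ and let $D_{i'}$ be the whole space.
\end{proof}

\begin{lemma}\label{interior}
Let $K\leq F\leq M_i$ be a field with $|F|\leq|\KK|$.
\begin{enumerate}
\item We have $\acl_i(F)\subseteq\alg F$.
\item Let $a$ be a finite tuple of $M_i$ with locus $V$ over $F$. Every
$\cL_i(F)$-definable set $Y$ containing $a$ contains a neighborhood of $a$ in
$V(M_i)$. In particular, if $a$ is generic over $F$, it is an interior point of
$Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that (1) implies (2), for a given $F$. Replacing $F$ by
$\acl_i(F)=\alg F\cap M_i$ replaces $V$ by one of its components over that
field. As $a$ lies on no other component, $V(M_i)$ is unchanged near $a$. So we
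may assume that $F=\dcl_i(F)$. Let $Z$ be $Y\cap V(M_i)$ minus its interior in
$V(M_i)$. It is $\cL_i(F)$-definable and has empty interior in $V(M_i)$. The
ideal of $Z$ in $M_i[x]$ is invariant under $\Aut(M_i/F)$, so its field of
definition lies in $\dcl_i(F)=F$. If $a$ were in $Z$, this ideal would vanish on
$V$. The Zariski closure of $Z$ would then be $V$, contradicting
\textbf{(H$_i$)}.

Next, (1) holds for $F=K$. Indeed, if $a\in\acl_i(K)\setminus\alg K$, then $a$
lies in a finite $\cL_i(K)$-definable set, from which we can remove all points
of $K$. This contradicts Lemma~\ref{finsat}. So (2) also holds for $F=K$.

Finally, let $F$ be arbitrary and suppose that $a\in\acl_i(F)\setminus\alg F$.
Then $a\in\acl_i(Kb)$ for some finite tuple $b$ in $F$ that is generic over $K$.
The tuple $(b,a)$ is generic over $K$. By (2) for $K$, every
$\cL_i(K)$-definable set containing $(b,a)$ has an infinite fiber over $b$, a
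contradiction.
\end{proof}

\begin{definition}
Let $F\leq\KK$. A \emph{cover} $D$ of $\Aa^n$ over $F$ consists of:
\begin{itemize}
\item a geometrically integral closed subvariety $W\subseteq\Aa^{n+s}$ over $F$,
of dimension $n$, whose projection $\pi:W\to\Aa^n$ is dominant;
\item for each $i\in I$, an $\cL_i(F)$-definable set $D_i\subseteq W(M_i)$.
\end{itemize}
Its \emph{degree} is $[F(W):F(\Aa^n)]$. Its \emph{image} and its $i$-th
\emph{shadow} are
\[\im(D)=\pi\Big(\bigcap_i D_i(\KK)\Big)\subseteq\KK^n,
\qquad \sh_i(D)=\text{the interior of $\pi(D_i)$ in $M_i^n$}.\]
\end{definition}

Since $\dim W=n$, a point of $W$ whose projection is generic over $F$ is a
generic point of $W$ over $F$. A cover over $F$ is also a cover over $\KK$, of
the same degree.

\begin{proposition}\label{axioms}
Let $k$ be $K$ or $\KK$. The following are equivalent:
\begin{enumerate}
\item[(i)] $k$ is \PIC;
\item[(ii)] for every cover $D$ over $k$ whose shadows are all non-empty,
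$\bigcap_iD_i$ has a point in $k$.
\end{enumerate}
Moreover, both hold for $k=\KK$.
\end{proposition}

\begin{proof}
Assume (i), and let $D$ be as in (ii). Each $\sh_i(D)$ contains a point generic
over $k$, and this point lifts to a generic point of $W$ in $D_i$. We obtain
embeddings $\iota_i:k(W)\to M_i$, and $(*)$ gives the required point.

Assume (ii), and let $L$, $\iota_i$, $b$ and $D_i$ be as in $(*)$. Reorder $b$
as $(t,b')$, where $t$ is a transcendence basis of $k(b)$ over $k$, and let $W$
be the locus of $b$ over $k$. The sets $D_i\cap W$ form a cover. Its $i$-th
shadow contains $\iota_i(t)$ by Lemma~\ref{interior}, so (ii) yields $(*)$.

Lastly, (ii) is a first order scheme. The conditions on $W$ are expressed by
Fact~\ref{fields}(3), because a geometrically irreducible closed set over a
perfect field is a geometrically integral variety. The non-emptiness of the
$i$-th shadow is a quantifier free $\cL_i$-condition on the parameters, by
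Remark~\ref{topology}(2). So (ii) passes from $K$ to $\KK$.
\end{proof}

\section{Bounded \texorpdfstring{\PIC}{PIC} fields}\label{bounded}

Since $K$ is perfect and bounded, for each $m$ there is an irreducible
polynomial over $K$ modulo which every polynomial of degree at most $m$ splits.
This is a first order property. So $\KK$ is perfect and bounded, and
$\alg\KK=\KK\alg K$. Being an elementary extension, $\KK$ is also regular over
$K$.

\subsection{Definable sets}

Let us call a subfield of $\KK$ (or of $M_i$) \emph{closed} if it is small,
contains $K$, and is relatively algebraically closed.

\begin{proposition}\label{types}
If $F\leq\KK$ is closed, every $\cL_I(K)$-embedding $f:F\to\KK$ is elementary.
\end{proposition}

\begin{proof}
A small field $E$ with $K\leq E\leq\KK$ is closed if and only if the field
$E\alg K\simeq E\otimes_K\alg K$ is algebraically closed. Indeed, $\KK$ is
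linearly disjoint from $E\alg K$ over $E$, so $E\alg K=\alg E$ implies
$\alg E\cap\KK=E$. Conversely, if $E$ is closed, it is perfect and $\KK/E$ is
regular. Then $\alg\KK=\KK\alg K$ is linearly disjoint from $\alg E$ over
$E\alg K$, which forces $\alg E=E\alg K$. This criterion is invariant under
$K$-isomorphism, so $F'=f(F)$ is closed.

By back and forth, it now suffices to extend $f$ to any closed field $E\geq F$.
Let $L$ be the fraction field of $E\otimes_F\KK$, where $F$ maps to $\KK$ by
$f$. As $E/F$ is regular, so is $L/\KK$.

Fix $i$. By quantifier elimination, $f$ extends to an automorphism $g$ of $M_i$.
Let $B$ be a transcendence basis of $g(E)$ over $F'$. By Lemma~\ref{interior},
each formula of $\tp_i(B/F')$ defines a set with non-empty interior, so this
type has a realization that is generic over $\KK$. Composing $g$ with an element
of $\Aut(M_i/F')$, we may assume that $B$ is generic over $\KK$. Then $g(E)$ and
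$\KK$ are linearly disjoint over $F'$ by Fact~\ref{fields}(2). So $g|_E$ extends
to a field embedding $\iota_i:L\to M_i$ over $\KK$.

The $\iota_i$ make $L$ a model of $T_I$ extending the $\cL_I$-structures of both
$E$ and $\KK$. Since $\KK$ is \PIC{} and $E$ is small, $f$ extends to an
$\cL_I$-embedding of $E$ in $\KK$.
\end{proof}

\begin{corollary}\label{normal}
Let $F\leq\KK$ be closed, $X\subseteq\KK^n$ be $\cL_I(F)$-definable, and
$c\in X$ be generic over $F$. There is a cover $D$ over $F$ such that
$\im(D)\subseteq X$ and $c\in\sh_i(D)$ for every $i$.
\end{corollary}

\begin{proof}
Let $E=\alg{F(c)}\cap\KK$. By Proposition~\ref{types}, every
$\cL_I(F)$-embedding of $E$ in $\KK$ sends $c$ into $X$. By compactness, there
are a finite tuple $b$ in $E$ and $\cL_i(F)$-formulas $\theta_i(x,z)$, true of
$(c,b)$, such that $\bigwedge_i\theta_i(x,z)$ implies $x\in X$ in $\KK$. The
locus $W$ of $(c,b)$ over $F$ is geometrically integral, as $\KK/F$ is regular.
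Let $D_i=\theta_i(M_i)\cap W$. Then $\im(D)\subseteq X$, and $c\in\sh_i(D)$ by
Lemma~\ref{interior}.
\end{proof}

\subsection{Intersections of covers}

The next result takes the place of amalgamation.

\begin{proposition}\label{key}
For every $m\geq1$, there is $\delta>0$ with the following property. Let
$D^1,\dots,D^N$ be covers of $\Aa^n$ over $\KK$ of degree at most $m$. If
$\bigcap_j\sh_i(D^j)\neq\emptyset$ for every $i\in I$, then some point of
$\KK^n$ lies in at least $\delta N$ of the sets $\im(D^j)$.
\end{proposition}

\begin{proof}
Since $\KK$ is perfect and bounded, there is a finite set $S\subseteq\Gal(\KK)$
such that no proper extension of $\KK$ of degree at most $m$ is fixed pointwise
by all of $S$. We show that $\delta=m^{-|S|-|I|}$ works.

Let $t$ be an $n$-tuple of indeterminates and $\Omega=\alg{\KK(t)}$. Consider
the profinite group $G=\Aut(\Omega/\KK(t))$ and the kernel $G_0$ of the
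restriction map $G\to\Gal(\KK)$. For each $j$, choose $b_j$ in $\Omega$ such
that $(t,b_j)$ is a generic point of the variety $W_j$ underlying $D^j$. The
stabilizers of $b_j$ in $G$ and in $G_0$ have index at most $m$. For each $i$,
choose $t_i\in\bigcap_j\sh_i(D^j)$ generic over $\KK$, and a field embedding
$\iota_i:\Omega\to\alg{M_i}$ over $\KK$ sending $t$ to $t_i$.

Now make the following independent random choices, using Haar measure: for each
$\sigma\in S$, an element $g_\sigma$ of the coset of $G_0$ above $\sigma$; and
for each $i\in I$, an element $h_i$ of $G$. Call $j$ \emph{good} if
\[g_\sigma(b_j)=b_j\ \text{ for all $\sigma\in S$},\qquad\text{and}\qquad
\iota_ih_i(t,b_j)\in D^j_i\ \text{ for all $i\in I$}.\]

\begin{claim}
Each $j$ is good with probability at least $\delta$.
\end{claim}

\begin{proof}
As $\KK(t,b_j)$ is linearly disjoint from $\alg\KK$ over $\KK$, each $\sigma$
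has a lift to $G$ that fixes $b_j$. As $t_i\in\sh_i(D^j)$, there is a point
$(t_i,b')$ in $D^j_i$. It is a generic point of $W_j$ over $\KK$, so it equals
$\iota_ih(t,b_j)$ for some $h\in G$. Thus each of the $|S|+|I|$ conditions can
be met. It is then met on a whole coset of the stabilizer of $b_j$, in $G_0$ or
in $G$ respectively, hence with probability at least $1/m$. These conditions are
independent.
\end{proof}

The expected number of good indices is therefore at least $\delta N$. Fix an
outcome for which the set $J$ of good indices has at least $\delta N$ elements,
and let $L=\KK(t,(b_j)_{j\in J})$.

\begin{claim}
The extension $L/\KK$ is regular.
\end{claim}

\begin{proof}
We adjoin the $b_j$ to $\KK(t)$ one at a time. Suppose that $L'$, with
$\KK(t)\leq L'\leq L$, is regular over $\KK$. Let $j\in J$ and
$k=L'(b_j)\cap\alg\KK$. By linear disjointness,
\[[k:\KK]=[L'k:L']\leq[L'(b_j):L']\leq m.\]
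Every $g_\sigma$ fixes $L$ pointwise, so every $\sigma\in S$ fixes $k$
pointwise. By the choice of $S$, we have $k=\KK$. As $\KK$ is perfect,
$L'(b_j)$ is regular over $\KK$.
\end{proof}

For each $i$, the map $\iota_ih_i$ embeds $L$ in $M_i$ over $\KK$, and it sends
$(t,b_j)$ into $D^j_i$ for all $j\in J$. By $(*)$, there is a tuple
$(u,(v_j)_{j\in J})$ in $\KK$ with $(u,v_j)\in D^j_i$ for all $i\in I$ and
$j\in J$. Then $u\in\im(D^j)$ for all $j\in J$.
\end{proof}

\section{Burden in bounded \texorpdfstring{\PIC}{PIC} fields}\label{burden}

Both inequalities start by discarding the rows of a pattern that lower the
dimension.

\begin{definition}
Let $M$ be $\KK$ or one of the $M_i$. A pattern $(\phi_l(M,a_{lj}))$ in $M^e$ is
\emph{generic} if:
\begin{itemize}
\item its rows are mutually indiscernible over $K$, and each $a_{lj}$ enumerates
a closed subfield $F_{lj}$ of $M$;
\item its first column has a realization that is generic over each $F_{l0}$.
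\end{itemize}
\end{definition}

\begin{lemma}\label{generic}
Let $M$ be $\KK$ or one of the $M_i$. Suppose that a Zariski closed set over $M$
of dimension at most $d$ carries a pattern of depth $\kappa$. Then, for some
$e\leq d$ and some $\lambda$ with $\lambda+(d-e)=\kappa$, the set $M^e$ carries
a generic pattern of depth $\lambda$.
\end{lemma}

\begin{proof}
We argue by induction on $d$. By Noether normalization and
Remark~\ref{basic}(2), we may assume that the pattern lies in $M^d$. By
Fact~\ref{extract}, we may assume that the $a_{lj}$ in any given row are
conjugate over $K$. Extend $a_{l0}$ to an enumeration of a closed subfield, and
transport this enumeration along the row by automorphisms. After applying
Fact~\ref{extract} again, the first condition of the definition holds.

Let $c$ realize the first column. If $c$ is generic over each $F_{l0}$, which is
automatic when $d=0$, we are done with $e=d$. Otherwise, $c$ lies on a
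hypersurface $H$ defined over $F_{l0}$ for some $l$. The other rows are mutually
indiscernible over $F_{l0}$. By Remark~\ref{basic}(1), their intersections with
$H$ form a pattern in $H$, with one row fewer. The induction hypothesis applies
to it.
\end{proof}

\begin{lemma}\label{rows}
If $e\leq d$ and $M_i^e$ carries a pattern of depth $\lambda$, then $M_i^d$
carries a pattern of depth $\lambda+(d-e)$. If the first consists of open sets,
so does the second.
\end{lemma}

\begin{proof}
Pull the pattern back to $M_i^d$. For each new coordinate, add a row requiring
that this coordinate lie in $O_j$, where $(O_j)_{j<\omega}$ are pairwise
disjoint non-empty members of the definable basis.
\end{proof}

From now on, $X$ is a non-empty $\cL_I(K)$-definable set of dimension $d$.

\subsection{The upper bound}

\begin{proposition}\label{upper}
If $X$ carries a pattern of depth $\kappa$, then $\kappa=\sum_i\kappa_i$, where
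each $M_i^d$ carries a pattern of depth $\kappa_i$.
\end{proposition}

\begin{proof}
By Lemma~\ref{generic}, some $\KK^e$ carries a generic pattern
$(\phi_l(\KK,a_{lj}))$ of depth $\lambda$, with $\lambda+(d-e)=\kappa$. Let $c$
realize its first column and be generic over each $F_{l0}$.

Fix $l$. Corollary~\ref{normal} gives a cover $D^{l0}$ over $F_{l0}$ whose image
lies in $\phi_l(\KK,a_{l0})$ and whose shadows all contain $c$. Replacing the
parameters $a_{l0}$ by $a_{lj}$, we obtain covers $D^{lj}$ of the same degree,
with $\im(D^{lj})\subseteq\phi_l(\KK,a_{lj})$. These images are
$k_l$-inconsistent. Take $\delta$ from Proposition~\ref{key}, and $N$ with
$\delta N\geq k_l$. Then there must be an index $i(l)\in I$ such that
\[\bigcap_{j<N}\sh_{i(l)}(D^{lj})=\emptyset.\]

Now fix $i$ and consider the rows $(\sh_i(D^{lj}))_{j<\omega}$ with $i(l)=i$.
Each is defined by instances of one $\cL_i$-formula, with parameters $a_{lj}$.
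By quantifier elimination, these parameters are mutually indiscernible in $M_i$.
So the displayed equality makes row $l$ $N$-inconsistent. The first column
contains $c$, so these rows form a pattern in $M_i^e$ by Remark~\ref{basic}(1).

The depths of these $|I|$ patterns add up to $\lambda$. Pull them back to
$M_i^d$, and use Lemma~\ref{rows} to add $d-e$ rows to one of them.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{perturb}
Suppose that $M_i^d$ carries a pattern of depth $\kappa$, and let
$U\subseteq M_i^d$ be non-empty, open and $\cL_i(K)$-definable. Then $U$ carries
a pattern of depth $\kappa$ whose parameters are in $\KK$ and in which every
finite path defines a set with non-empty interior.
\end{lemma}

\begin{proof}
We first find a pattern of open subsets of $U$. Take the generic pattern in
$M_i^e$ given by Lemma~\ref{generic}, and replace each of its sets by its
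interior. The first column is still consistent by Lemma~\ref{interior}, so this
is still a pattern. Lemma~\ref{rows} turns it into a pattern of open subsets of
$M_i^d$ of depth $\kappa$. Choose $u\in U$ and a realization of each finite
path. By continuity and saturation, there is $\varepsilon\neq0$ such that
$x\mapsto u+\varepsilon x$ sends all these realizations into $U$. Apply this map
to the pattern and intersect with $U$.

Write the result as $(\phi_l(M_i,a_{lj}))$, with the $a_{lj}$ finite. By
Fact~\ref{extract}, we may assume that all the $a_{lj}$ in row $l$ have the same
locus $Y_l$ over $K$. Each finite path $p$ defines a non-empty open subset of
$U$, so it has a realization $x_p$ that is generic over the field generated by
$K$ and all the $a_{lj}$. For $l$ in the domain of $p$, the locus of
$(x_p,a_{lp(l)})$ over $K$ is then $\Aa^d\times Y_l$. By Lemma~\ref{interior}
and saturation, there is a single definable open neighborhood $O$ of $0$ in
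$M_i$ such that, for all such $p$ and $l$,
\begin{equation}\label{stable}
x\in x_p+O^d,\quad y\in Y_l(M_i),\quad y-a_{lp(l)}\in(O-O)^{|y|}
\quad\Longrightarrow\quad\phi_l(x,y).
\end{equation}

The parameters of $O$ are algebraic over $K(B)$ for some finite tuple $B$ that
is generic over $K$. Replacing $O$ by the intersection of its finitely many
conjugates over $K(B)$, we may assume that $O$ is $\cL_i(KB)$-definable. By
Remark~\ref{topology}(1), we can choose points $c_{lj}\in a_{lj}+O^{|a_{lj}|}$,
one after the other, so that the tuple $C$ formed by $B$ and all the $c_{lj}$ is
generic over $K$. Let $\psi_l(x,c_{lj},B)$ be the formula
\[\forall y\in Y_l\ \big(c_{lj}-y\in O^{|y|}\rightarrow\phi_l(x,y)\big).\]
Taking $y=a_{lj}$ shows that it implies $\phi_l(x,a_{lj})$. So its instances
define subsets of $U$, and row $l$ is $k_l$-inconsistent. If
$c_{lj}-y\in O^{|y|}$, then $y-a_{lj}\in(O-O)^{|y|}$. So, by \eqref{stable},
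the finite path $p$ of the new array contains $x_p+O^d$.

The new pattern has its parameters in $K\cup C$. By Lemma~\ref{finsat} and
saturation, $\tp_i(C/K)$ is realized in $\KK$. Hence an automorphism of $M_i$
over $K$ moves these parameters into $\KK$. It preserves $U$ and the topology.
\end{proof}

\begin{proposition}\label{lower}
If each $M_i^d$ carries a pattern of depth $\kappa_i$, then $X$ carries a
pattern of depth $\sum_i\kappa_i$.
\end{proposition}

\begin{proof}
Noether normalization gives a finite-to-one $K$-linear map $X\to\KK^d$. It sends
a point of transcendence degree $d$ over $K$ to a point generic over $K$. Since
patterns pull back from the image of this map, we may assume that
$X\subseteq\KK^d$ and that $X$ contains a point generic over $K$. By
Corollary~\ref{normal}, there is a cover $D$ over $K$ with non-empty shadows and
with $\im(D)\subseteq X$.

For each $i$, apply Lemma~\ref{perturb} to $U=\sh_i(D)$. Take all the rows of
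these $|I|$ patterns together, and intersect their sets with $X$. The sets
obtained are definable in $\KK$, uniformly in each row, and each row is
$k$-inconsistent for some $k$.

A finite path in this array defines a set $X\cap\bigcap_iZ_i$, where
$Z_i\subseteq\sh_i(D)$ is $\cL_i(\KK)$-definable and has non-empty interior. The
sets $D_i\cap\pi^{-1}(Z_i)$ form a cover over $\KK$ with non-empty shadows. By
Proposition~\ref{axioms}, its image is non-empty, and this image lies in
$X\cap\bigcap_iZ_i$.
\end{proof}

Together, Propositions~\ref{upper} and~\ref{lower} give the theorem of
Montenegro and Rideau-Kikuchi.

\begin{theorem}\label{main}
Assume \textbf{\textup{(H$_i$)}} for every $i\in I$. Let $K$ be a perfect
bounded \PIC{} field and $X$ be a non-empty $\cL_I(K)$-definable set of
dimension $d$. A cardinal $\kappa$ is the depth of an inp-pattern in $X$ if and
only if $\kappa=\sum_i\kappa_i$, where each $\kappa_i$ is the depth of an
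inp-pattern in $M_i^d$. In particular,
\[\bdn(X)=\sum_{i\in I}\bdn_i(\Aa^d).\]
\end{theorem}

The theorem determines exactly which depths occur. So the equality also holds
when burden is computed in $\mathrm{Card}^\star$ \cite{Tou}, where one records
whether the supremum is attained. Recall that a structure is \emph{strong} if it
has no pattern of infinite depth, and $\mathrm{NTP}_2$ if the depths of its
patterns are bounded by a cardinal.

\begin{corollary}
The theory of $K$ is $\mathrm{NTP}_2$ (respectively strong, of finite burden) if
and only if the theory of each $M_i$ is.
\end{corollary}

\end{document}
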